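\documentclass[reqno,twoside,12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{xnotation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\crit}{\operatorname{crit}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tnum}{\rm(\roman*)}
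\newcommand{\rnum}{\rm(\alph*)}
\numberwithin{equation}{section}

\title{\textbf{Asymptotic expansions for non-autonomous nonlinear differential equations: the optimal condition on the linear part}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Hoang proved that the decaying solutions of $y'=-Ay+G(y)+f(t)$ inherit an asymptotic expansion from $f$ when $A$ is diagonalizable with positive eigenvalues. Hoang later allowed any spectrum in the open right half-plane. We determine all real matrices $A$ for which a theorem of this kind holds in the power and iterated logarithmic scales: $A$ must have at most one eigenvalue on the half-axis $i[0,\infty)$, counted with multiplicity. With no such eigenvalue, the known expansions persist. With one, every decaying solution has an expansion provided the equilibrium is of finite type; in the power scale, every solution that decays like a power has one, whatever $G$ is. The coefficients are then Pfaffian functions, and a single phase appears if the eigenvalue is not zero. With two or more, there is a smooth $G$ for which a forcing function with a one-term expansion can make a solution switch between two regimes at freely prescribed times.
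\end{abstract}

\tableofcontents

\section{Introduction}

Foias and Saut \cite{FS87} discovered that the regular solutions of the Navier--Stokes equations with potential forces have asymptotic expansions $\sum_k q_k(t)e^{-\mu_kt}$, as $t\to\infty$, with polynomials $q_k$. Minea \cite{Minea} studied such expansions for analytic ordinary differential equations (ODEs). Cao and Hoang \cite{CaH} considered the forced system
\begin{equation}\label{sys}
y'=-Ay+G(y)+f(t)\quad\text{in }\R^n,
\end{equation}
where $A$ is diagonalizable with positive eigenvalues. Their main theorem says that
\begin{equation}\label{CH}
f(t)\sim\sum_{k=1}^\infty p_k(\phi(t))\psi(t)^{-\mu_k}
\quad\text{implies}\quad
y(t)\sim\sum_{k=1}^\infty q_k(\phi(t))\psi(t)^{-\mu_k}
\end{equation}
for every decaying solution, once the set of exponents is suitably enlarged. Here $p_k$ and $q_k$ are polynomials, and $(\psi,\phi)$ is $(e^t,t)$, or $(t,\ln t)$, or a pair of iterated logarithms. They also treated coefficients built from real powers of several iterated logarithms.

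Hoang \cite{H1} extended this to all matrices whose eigenvalues have positive real parts, and to coefficients with complex powers. Non-smooth nonlinearities were studied in \cite{CHK,H2}. In all these papers the linear part is dissipative. For matrices with eigenvalues on the imaginary axis, the closest work we know constructs particular solutions with power-logarithmic expansions, see Kozlov and Furta \cite{KF}, or describes the stability and asymptotic regimes of classes of planar systems, see Sultanov \cite{S1,S2}.

This paper answers the following question. \emph{For which matrices $A$ does an expansion of $f$ force an expansion of all decaying solutions?}

Two examples indicate what can happen. The equation
\begin{equation}\label{airy}
y'=-y^2+\frac{\ln t-1/4}{t^2}\quad\text{has the solution}\quad
y=\frac1t\Big(\frac12+\frac{{\rm Bi}'(\ln t)}{{\rm Bi}(\ln t)}\Big),
\end{equation}
where ${\rm Bi}$ is the Airy function of the second kind. In $\C=\R^2$, the equation
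\begin{equation}\label{hopf}
z'=\big(i\omega+i|z|^2-\tfrac14|z|^4\big)z\quad\text{has the solution}\quad
z=t^{-1/4}e^{i(\omega t+2\sqrt t)}.
\end{equation}
So one must admit coefficients that solve first-order differential equations, and a nonlinear phase. We will show that nothing more is needed when there is one critical eigenvalue, and that expansions break down when there are two.

\begin{xnotation} Functions are identified if they agree for large values of the variable.
\begin{itemize}
\item Let $L_0(t)=t$ and $L_{\ell+1}=\ln L_\ell$. Except in subsection \ref{expsec}, we fix $\ell\ge0$ and put $\psi=L_\ell(t)$, $s=\ln\psi$. We set $\epsilon=1$ if $\ell=0$, and $\epsilon=0$ if $\ell\ge1$.
\item A prime denotes $d/dt$ and a dot denotes $d/ds$. The derivatives in $X$ of a polynomial $P(X)$ are written $P^{(i)}$.
\item The \emph{order} of a function $g$ is $v(g)=\sup\{\gamma\in\R: g=\bigo(\psi^{-\gamma})\text{ as }t\to\infty\}$. We call $g$ \emph{flat} if $v(g)=\infty$. Note that $1/t$ is flat when $\ell\ge1$.
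\item An eigenvalue of $A$ is \emph{critical} if it lies on $i[0,\infty)$. The number of critical eigenvalues, with algebraic multiplicity, is $\crit(A)$. The matrix is \emph{hyperbolic} if $\crit(A)=0$.
\item A \emph{decaying solution} is a $C^1$ solution on a half-line that tends to zero as $t\to\infty$.
\end{itemize}
\end{xnotation}

The following is assumed throughout.

\begin{assumption}\label{assump}
The matrix $A$ is real, and $f$, $G$ are continuous. There are homogeneous polynomial maps $G_m$ of degree $m\ge2$ such that, with $G^{[N]}=G_2+\dots+G_N$,
\[
G(y)=G^{[N]}(y)+\bigo(|y|^{N+1})\quad\text{as }y\to0,\text{ for all }N\ge2.
\]
\end{assumption}

This is the condition on $G$ in \cite{CaH}, without the Lipschitz requirement.

\begin{definition}\label{expdef}
A \emph{coefficient algebra} $\cR$ is an algebra of real $C^1$ functions of $t$ which contains the constants and whose elements have order at least $0$. A function $g$ has an \emph{$\cR$-expansion}
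\[
g(t)\sim\sum_{k=1}^\infty p_k(t)\psi(t)^{-\mu_k}
\]
if the components of each $p_k$ belong to $\cR$, the real numbers $\mu_k$ increase strictly to infinity, and $v(g-\sum_{k\le N}p_k\psi^{-\mu_k})>\mu_N$ for all $N$. The expansion is \emph{decaying} if $\mu_1>0$.
\end{definition}

The expansions in \eqref{CH} are decaying expansions in this sense. Our results, for a forcing function as in \cite{CaH} with $\psi=L_\ell$, are as follows.

\begin{enumerate}[label=\tnum]
\item If $\crit(A)=0$, every decaying solution has an expansion of the same form as $f$ (Theorem \ref{hypthm}).
\item If $\crit(A)=1$ and the critical eigenvalue is $0$, then
$y\sim\sum_k q_k(s)\psi^{-\mu_k}$
with Pfaffian functions $q_k$ of subexponential growth (Theorem \ref{mainthm}). This holds for every decaying solution if the equilibrium is of finite type. For $\psi=t$ it holds, with no condition on $G$, exactly when $y=\bigo(t^{-\delta})$ for some $\delta>0$.
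\item If $\crit(A)=1$ and the critical eigenvalue is $i\omega\ne0$, the same is true with coefficients that are trigonometric polynomials in one phase $\Theta(t)\sim\omega t$ (Theorem \ref{mainthm}).
\item For every $A$ with $\crit(A)\ge2$, there are a smooth $G$, a forcing function with a one-term expansion, and a solution $y=\bigo(\psi^{-1/4})$ which does not even have a leading term of these forms (Theorem \ref{wildthm}).
\end{enumerate}

The finite type condition cannot be dropped (Proposition \ref{needft}). In the exponential scale we give a necessary and sufficient condition on the solution, valid for every $A$ (Theorem \ref{expthm}). Theorems \ref{hypthm} and \ref{expthm} rest on classical dichotomy arguments and are included to complete the classification. They cover the oscillating forcing functions of \cite{H1}, whereas in (ii) and (iii) the coefficients of $f$ do not oscillate, as in \cite{CaH}. We do not consider the non-smooth nonlinearities of \cite{CHK,H2}.

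The difficulty in (ii) and (iii) is that there is no candidate series to start from. The exponents depend on the solution and cannot be read off from those of $f$. One must show that the solution and all its remainders have leading terms, and that the exponents so produced do not accumulate.

Section \ref{prelim} introduces the coefficient fields and a linear estimate. Section \ref{scalarsec} overcomes the difficulty just described for scalar equations. Sections \ref{nonesec}, \ref{onesec} and \ref{manysec} treat matrices with no, one, and several critical eigenvalues. Appendix \ref{append} proves a realization lemma used in Section \ref{manysec}.

Several ideas come from elsewhere. The sign argument in Section \ref{scalarsec} goes back to Hardy \cite{Hardy}, and the strip argument to Wa\.zewski \cite{Waz}. Extracting terms one at a time is the Newton polygon method, see \cite{Cano}, and our treatment of accumulating exponents is modelled on pseudo-convergent sequences \cite{Kap42}. The choice of a maximal coefficient field resembles the lifting of differential residue fields in \cite{ADH}. Section \ref{onesec} uses a time-dependent center manifold and normal form reduction, compare \cite{GH,S1}. The models in Section \ref{manysec} are built on familiar heteroclinic cycles \cite{GH,ML}.

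\section{Preliminaries}\label{prelim}

Sums and products of functions with $\cR$-expansions have $\cR$-expansions. Suppose that every nonzero element of $\cR$ has order exactly $0$. Then the order of a nonzero finite sum $\sum p_k\psi^{-\mu_k}$ is its least exponent with a nonzero coefficient. Two finite sums that approximate $g$ to order $M$ therefore have the same terms below $M$. Consequently, expansions are unique up to zero terms, and
\begin{equation}\label{criterion}
\begin{gathered}
g\text{ has an $\cR$-expansion if and only if,}\\
\text{for each $M$, some finite sum $\sigma$ satisfies }v(g-\sigma)\ge M.
\end{gathered}
\end{equation}
The expansion can be taken to be decaying if and only if $v(g)>0$.

A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions which is closed under differentiation. Its nonzero elements eventually have constant sign. Hence all its elements are eventually monotone and have limits in $[-\infty,\infty]$. We recall two facts about a Hardy field $H$, see \cite[Theorems 1 and 2]{Ros}.
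\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The continuous real germs that are algebraic over $H$ form a real closed Hardy field.
\item\label{H2} If $u$ solves $\dot u=Q(u)$ on a half-line, with $Q\in H[X]$, then $u$ generates a Hardy field $H(u)$.
\end{enumerate}
The \emph{Pfaffian closure} of $H$ is the smallest Hardy field containing $H$ that admits no proper extension of these two kinds. It exists because maximal Hardy fields have this property, and the property passes to intersections.

\begin{definition}\label{Kdef}
A \emph{coefficient field} is a Hardy field $K\supset\R$, in the variable $s$, such that $\ln|q(s)|=o(s)$ for all nonzero $q\in K$. It is \emph{closed} if it is real closed and has the following property.

If $Q\in K[X]$, and $u$ is a solution of $\dot u=Q(u)$ on a half-line with $u=\bigo(e^{\delta s})$ for all $\delta>0$, then $u-q=\bigo(e^{-\delta s})$ for some $q\in K$ and some $\delta>0$.
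\end{definition}

For nonzero $q\in K$, the quotient $\dot q/q$ has a limit, and this limit is $0$ by L'Hospital's rule. The basic example is the field $K_0$ generated over $\R$ by the real powers of $s,\ln s,\ln\ln s,\dots$ It contains all the coefficients used in \cite{CaH} for $\psi=L_\ell$.

\begin{lemma}\label{closedlem}
Every coefficient field is contained in a closed one which lies inside its Pfaffian closure.
\end{lemma}
\begin{proof}
By Zorn's lemma, there is a maximal coefficient field $K$ between the given field and its Pfaffian closure. A root of a monic polynomial is bounded by $1$ plus the largest modulus of the coefficients. Applying this to a nonzero algebraic germ and to its reciprocal, we see that the field in \ref{H1} is a coefficient field. Thus $K$ is real closed.

Suppose $u$ violates the property in Definition \ref{Kdef}. For $q\in K$, the germ $h=u-q$ is a nonzero element of the Hardy field $K(u)$. So $\lim s^{-1}\ln|h|=\lim\dot h/h$ exists, and by the assumptions on $u$ it is neither positive nor negative. Every nonzero polynomial over $K$ is a product of an element of $K$ and factors $X-q$ or $(X-q)^2+r^2$, with $q,r\in K$. Hence $K(u)$ is a coefficient field. Maximality gives $u\in K$, a contradiction.
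\end{proof}

We regard a coefficient field $K$ as a coefficient algebra through $s=\ln\psi(t)$. Denote by $\cE$ the ring of finite sums $\sum q_k(s)\psi^{-\mu_k}$ with $q_k\in K$ and $\mu_k\in\R$. A nonzero $\sigma\in\cE$ eventually has constant sign, and $|\sigma|=\psi^{-v(\sigma)+o(1)}$. Define $D:\cE\to\cE$ by
\begin{equation}\label{Ddef}
D(q\psi^{-\mu})=\epsilon(\dot q-\mu q)\psi^{-\mu-1}.
\end{equation}
Then $\sigma'=D\sigma$ if $\ell=0$, while $\sigma'$ is flat if $\ell\ge1$.

Let $\widehat\cE\supset\cE$ be the field of formal series $\sum q_k\psi^{-\mu_k}$ with $q_k\in K+iK$ and $\mu_k\to\infty$, valued by the least exponent $v$. If $K$ is real closed, then
\begin{equation}\label{algclosed}
\widehat\cE\text{ is algebraically closed.}
\end{equation}
This standard fact holds because $\widehat\cE$ is complete, its value group $\R$ is divisible, and its residue field is algebraically closed of characteristic zero; see, e.g., \cite[Appendix A]{FOOO}.

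\begin{lemma}\label{intlem}
Let $K$ be a coefficient field.
\begin{enumerate}[label=\tnum]
\item If $Q\in K[X]$, $\dot u=Q(u)$, and $u-q$ is exponentially small for some $q\in K$, then $\dot q=Q(q)$.
\item Let $K$ be closed and $\psi=t$. If a continuous function has a $K$-expansion, so do its antiderivatives.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The element $\dot q-Q(q)=(\dot q-\dot u)+Q(u)-Q(q)$ of $K$ has exponentially small integrals over $[s,s+1]$. No nonzero element of $K$ has this property.

(ii) For $q\in K$ and $\mu\in\R$, the equation $\dot u=\mu u+q$ has a solution of subexponential growth. It is obtained by integrating from a finite point if $\mu\le0$, and from infinity if $\mu>0$. By closedness and (i), there is a solution $p\in K$, and then $(pt^{-\mu})'=qt^{-\mu-1}$. A remainder of order greater than $M+1$, where $M>0$, integrates to a constant plus a function of order greater than $M$. Now apply \eqref{criterion}.
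\end{proof}

A \emph{phase} is a $C^1$ function $\Theta(t)$ such that $\Theta'$ has a positive finite limit. We denote by $K_\Theta$ the algebra of trigonometric polynomials in $\Theta(t)$ with coefficients in $K$. Dividing by the dominant coefficient, we can write each nonzero element of $K_\Theta$ as
\begin{equation}\label{lead}
q(s)\big(\mathcal T(\Theta(t))+o(1)\big),
\end{equation}
where $0\ne q\in K$ and $\mathcal T\neq0$ is a trigonometric polynomial with constant coefficients. Such an element has order $0$, so \eqref{criterion} applies to $K_\Theta$.

The next lemma will be used to rule out expansions. By \emph{long intervals} we mean a sequence of intervals whose left endpoints and lengths tend to infinity.

\begin{lemma}\label{obstruct}
Suppose a real function $g$ tends to $c_+$ along some long intervals, and to $c_-$ along others, where $c_+\ne c_-$ are real numbers. Then $g$ has no $K_\Theta$-expansion, and in particular no $K$-expansion, for any coefficient field $K$ and phase $\Theta$.
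\end{lemma}
\begin{proof}
The function $g-c_+$ is not flat. If it had an expansion, it would equal $q\psi^{-\mu}(\mathcal T(\Theta)+o(1))$, as in \eqref{lead}. The factor $|q|\psi^{-\mu}$ has a limit in $[0,\infty]$. All but finitely many intervals of the first sequence contain a point where $|\mathcal T(\Theta)|=\max|\mathcal T|$, so this limit is $0$. Then $g\to c_+$, a contradiction.
\end{proof}

Finally, we record a standard consequence of exponential dichotomy.

\begin{lemma}\label{dichlem}
For each hyperbolic matrix $B$ there is $\kappa>0$ with the following property. Let $W$ be positive and bounded, and satisfy
\begin{equation}\label{weight}
W(\tau)\le e^{\kappa|t-\tau|}W(t)\quad\text{for all large }t,\tau.
\end{equation}
If $\zeta$ is a bounded $C^1$ function with $\zeta'+B\zeta=o(1)|\zeta|+\bigo(W)$, then $\zeta=\bigo(W)$.
\end{lemma}
\begin{proof}
Use variation of constants, from $T$ on the stable subspace and from infinity on the unstable one. This gives $C,\kappa>0$, depending only on $B$, such that
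\[
|\zeta(t)|\le Ce^{-2\kappa(t-T)}|\zeta(T)|+C\int_T^\infty e^{-2\kappa|t-\tau|}|\zeta'+B\zeta|\,d\tau\quad\text{for }t\ge T.
\]
Choose $T$ so that \eqref{weight} and $|\zeta'+B\zeta|\le\kappa|\zeta|/(4C)+C_1W$ hold on $[T,\infty)$. For $\delta>0$, the function $W+\delta$ also satisfies \eqref{weight}, and $M_\delta=\sup_{t\ge T}|\zeta|/(W+\delta)$ is finite. We obtain
$M_\delta\le C|\zeta(T)|/W(T)+M_\delta/2+2CC_1/\kappa$. Let $\delta\to0$.
\end{proof}

\section{Basic approximation result for scalar equations}\label{scalarsec}

The theorem below concerns approximate solutions. This is necessary because the reduction in Section \ref{onesec} produces error terms of which only the size is known.

\begin{theorem}\label{scalarthm}
Let $K$ be a closed coefficient field, $P\in\cE[X]$ and $M>0$. Let $u$ be a real $C^1$ function with $v(u)>0$. Assume one of the following.
\begin{enumerate}[label=\rnum]
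\item\label{ca} $\psi=t$ and $v(u'-P(u))>M+1$.
\item\label{cb} $\ell\ge1$; the coefficients of $P$ have order at least $0$; the lowest power of $X$ whose coefficient has order $0$ is $X^m$, with $m\ge1$; and $v(u'-P(u))>mM$.
\end{enumerate}
Then $v(u-\sigma)\ge M$ for some $\sigma\in\cE$.
\end{theorem}
\begin{proof}
Suppose, to the contrary, that $v(u-\sigma)<M$ for all $\sigma\in\cE$. Write $R(\sigma)=\sigma'-P(\sigma)$.

\medskip\noindent\textbf{Step 1. Orders are exact.} We claim that
\begin{equation}\label{exact}
|u-\sigma|=\psi^{-v(u-\sigma)+o(1)}\quad\text{for all }\sigma\in\cE.
\end{equation}
This is clear if $v(\sigma)\le0$. Let $v(\sigma)>0$ and $v(u-\sigma)<\eta<M$. Up to a flat function,
\begin{equation}\label{taylor}
R(\sigma\pm\psi^{-\eta})=\big(D\sigma-P(\sigma)\big)\mp\big(\epsilon\eta\psi^{-1}+P^{(1)}(\sigma)\big)\psi^{-\eta}
-\sum_{i\ge2}\frac{(\pm1)^i}{i!}P^{(i)}(\sigma)\psi^{-i\eta}.
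\end{equation}
In case \ref{ca}, the order of $\eta t^{-1}+P^{(1)}(\sigma)$ is $\min\{1,v(P^{(1)}(\sigma))\}$, except for at most one $\eta$. With that exception, in both cases, the orders of the nonzero terms in \eqref{taylor} are affine functions of $\eta$ with different slopes. So for all but finitely many $\eta$ they are distinct, and the order of the sum is the least of them. This is at most $1+\eta$ in case \ref{ca}. It is at most $m\eta$ in case \ref{cb}, because $v(P^{(m)}(\sigma))=0$.

For these $\eta$, the function $R(\sigma\pm\psi^{-\eta})$ eventually has constant sign and dominates $u'-P(u)$. At a zero of $h=u-(\sigma\pm\psi^{-\eta})$ we have
\[
h'=\big(u'-P(u)\big)-R(\sigma\pm\psi^{-\eta}).
\]
Thus $h'$ has the same strict sign at all large zeros of $h$, and there is at most one such zero. It follows that $|u-\sigma|-\psi^{-\eta}$ eventually has constant sign. The sign is positive since $\eta>v(u-\sigma)$. Letting $\eta$ decrease to $v(u-\sigma)$ proves \eqref{exact}.

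\medskip\noindent\textbf{Step 2. Conclusion in case \ref{cb}.} By \eqref{algclosed}, $P=c\prod_i(X-\rho_i)$ with $c\in\cE$ and $\rho_i\in\widehat\cE$. The Newton polygon of $P$ shows that exactly $m$ roots have positive order, and that
\[
v(c)+\sum_{v(\rho_i)\le0}v(\rho_i)=0.
\]
Replace the roots by truncations $\tilde\rho_i\in\cE+i\cE$ of the same orders, so long that all coefficients of $P-c\prod(X-\tilde\rho_i)$ have order greater than $mM$. Since $v(u)>0$,
\[
|c|\prod_{v(\rho_i)\le0}|u-\tilde\rho_i|=\psi^{o(1)}.
\]
By \eqref{exact}, each of the other $m$ factors satisfies $|u-\tilde\rho_i|\ge|u-\Re\tilde\rho_i|\ge\psi^{-M+\delta}$ for some $\delta>0$. Hence $|u'|\ge\psi^{-mM}\ge1/t$ for large $t$. This is impossible for a bounded $C^1$ function.

From now on we are in case \ref{ca}, so $\psi=t=e^s$ and $R(\sigma)\in\cE$.

\medskip\noindent\textbf{Step 3. Every remainder has a leading term.} Let $\sigma\in\cE$ and $\gamma=v(u-\sigma)$. We claim that
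\begin{equation}\label{onemore}
v(u-\sigma-qt^{-\gamma})>\gamma\quad\text{for some }q\in K.
\end{equation}
Suppose not, and put $w(s)=t^\gamma(u-\sigma)$. By \eqref{exact}, $|w-q|=e^{o(s)}$ for every $q\in K$. Factoring over the real closed field $K$, we deduce
\begin{equation}\label{Sw}
|S(w)|=e^{o(s)}\quad\text{for every nonzero }S\in K[X].
\end{equation}
Since $\gamma<M$, there is $\delta>0$ such that
\[
\dot w=\gamma w+t^{1+\gamma}\big(P(\sigma+t^{-\gamma}w)-\sigma'\big)+\bigo(e^{-\delta s})
=\sum_\nu e^{\nu s}Q_\nu(w)+\bigo(e^{-\delta s}),
\]
where the sum is finite and $Q_\nu\in K[X]$. If $Q_\nu\ne0$ for some $\nu>0$, take the largest such $\nu$. Then \eqref{Sw} gives $|\dot w|\ge e^{\nu s/2}$ for large $s$, which contradicts $|w|=e^{o(s)}$. Therefore, with a smaller $\delta$ and some $Q\in K[X]$,
\[
\dot w=Q(w)+\bigo(e^{-\delta s}).
\]

Choose $\eta\in(0,\delta)$ such that the polynomial $\eta+Q^{(1)}$ is nonzero, and let $w_\pm=w\pm e^{-\eta s}$. Then
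\[
\dot w_\pm-Q(w_\pm)=\mp\big(\eta+Q^{(1)}(w)\big)e^{-\eta s}+\bigo(e^{-\delta s})+\bigo(e^{-3\eta s/2}).
\]
By \eqref{Sw}, the first term dominates and has constant sign for $s\ge s_0$, with $s_0$ large. Hence the strip between $w_-$ and $w_+$ is either forward invariant or backward invariant for the equation $\dot z=Q(z)$.

In both cases the strip contains a solution $z$ on $[s_0,\infty)$. In the first case this is immediate. In the second, for $s_1>s_0$, consider the values at $s_0$ of the solutions that lie in the strip at $s_1$. They form nonempty compact sets which decrease as $s_1$ grows, and we take a common point. Because $K$ is closed, $z$ is exponentially close to some $q\in K$. Then so is $w$, contrary to \eqref{Sw}. This proves \eqref{onemore}.

\medskip\noindent\textbf{Step 4. The exponents do not accumulate.} Starting from $\sigma_0=0$, property \eqref{onemore} yields
\[
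\sigma_{j+1}=\sigma_j+q_jt^{-\gamma_j},\quad \gamma_j=v(u-\sigma_j),\quad 0\ne q_j\in K,\quad \gamma_0<\gamma_1<\dots<M.
\]

We first show that $P$ is almost affine along this sequence. Suppose $P^{(1)}\ne0$, and let $\rho\in\widehat\cE$ be a root of $P^{(1)}$. If $v(\sigma_j-\rho)\ge\gamma_j$, then $\rho$ has at least $j$ terms with exponents below $M$. This fails for large $j$. So there are $k$ and $\delta>0$ with $v(\sigma_k-\rho)\le\gamma_k-\delta$ for all the roots. From
\[
P^{(1)}(\sigma_k+X)=\sum_{i\ge0}c_iX^i=c_0\prod_\rho\Big(1+\frac{X}{\sigma_k-\rho}\Big),\qquad c_i\in\cE,
\]
we obtain
\begin{equation}\label{ci}
v(c_i)+i\gamma_k\ge v(c_0)+\delta\quad\text{for }i\ge1.
\end{equation}
If $P^{(1)}=0$, all the $c_i$ vanish and \eqref{ci} holds for any $k$ and $\delta$.

Let $b=\min\{1,v(c_0)\}$, and let $a\in K$ be the coefficient of $t^{-b}$ in $c_0$. Note that $a\ne0$ if $b<1$. Decrease $\delta$ so that $v(c_0-at^{-b})\ge b+\delta$, and so that $b+\delta\le1$ if $b<1$. Any two functions $g,h$ among $u,\sigma_k,\sigma_{k+1},\dots$ differ from $\sigma_k$ by functions of order at least $\gamma_k$. Expanding $P$ about $\sigma_k$ and using \eqref{ci} gives
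\begin{equation}\label{affine}
v\big(P(g)-P(h)-at^{-b}(g-h)\big)\ge b+\delta+v(g-h).
\end{equation}

Let $j\ge k$. By \eqref{affine} with $g=u$ and $h=\sigma_j$, the function
\[
(u-\sigma_j)'+R(\sigma_j)=\big(u'-P(u)\big)+\big(P(u)-P(\sigma_j)\big)
\]
has order at least $b+\gamma_j$. If $R(\sigma_j)$ had smaller order, then, since $b\le1$, we would have $|(u-\sigma_j)'|\ge t^{-1-\gamma_j+\eta}$ for some $\eta>0$ and all large $t$. Integration over $[t,2t]$ would contradict $v(u-\sigma_j)=\gamma_j$. Thus
\begin{equation}\label{Rj}
v(R(\sigma_j))\ge b+\gamma_j.
\end{equation}
Next, \eqref{affine} with $g=\sigma_{j+1}$ and $h=\sigma_j$ gives
\begin{equation}\label{Rdiff}
v\big(R(\sigma_{j+1})-R(\sigma_j)-r_jt^{-b-\gamma_j}\big)\ge b+\gamma_j+\delta,
\end{equation}
where $r_j=-aq_j$ if $b<1$, and $r_j=\dot q_j-(\gamma_j+a)q_j$ if $b=1$. If $r_j=0$, then $b=1$ and $\gamma_j+a=\dot q_j/q_j\to0$. This happens for at most one $j$.

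Choose $j_0\ge k$ such that $r_j\ne0$ for $j\ge j_0$ and $\gamma_{j_0}+\delta>\sup_j\gamma_j$. Summing \eqref{Rdiff} and using \eqref{Rj}, we have
\[
v\Big(R(\sigma_{j_0})+\sum_{j=j_0}^{j_1-1}r_jt^{-b-\gamma_j}\Big)\ge b+\gamma_{j_1}\quad\text{for all }j_1>j_0.
\]
So $R(\sigma_{j_0})$ contains the nonzero term $-r_jt^{-b-\gamma_j}$ for every $j\ge j_0$. But $R(\sigma_{j_0})$ is a finite sum. This contradiction completes the proof.
\end{proof}

\section{Expansions with no critical eigenvalue}\label{nonesec}

\subsection{Power and iterated logarithmic expansions}

\begin{theorem}\label{hypthm}
Let $A$ be hyperbolic. Let $\cR$ be a coefficient algebra such that, for all $\mu>0$ and $p\in\cR^n$, there are $q,r\in\cR^n$ for which
\begin{equation}\label{solv}
(q\psi^{-\mu})'+Aq\psi^{-\mu}-p\psi^{-\mu}-\epsilon r\psi^{-\mu-1}\quad\text{is flat.}
\end{equation}
If $f$ has a decaying $\cR$-expansion, then so does every decaying solution of \eqref{sys}.
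\end{theorem}

Condition \eqref{solv} holds with $q=A^{-1}p$ for every coefficient field, and for the polynomial and real-power classes of \cite{CaH}. The real class of \cite{H1} consists of the real parts of finite sums of terms $ce^{i\omega t}\prod_{j\ge0}L_j^{\alpha_j}$, with $\Re\alpha_j=0$ for $j\le\ell$. For it, apply $(A+i\omega I)^{-1}$ to each term.

\begin{proof}
Fix $\delta\in(0,1]$ below the first exponent of $f$. Lemma \ref{dichlem} gives $y=\bigo(\psi^{-\delta})$. We construct finite sums $y_j$, with exponents at least $\delta$, such that
\[
\rho_j=y_j'+Ay_j-G(y_j)-f
\]
has an $\cR$-expansion with exponents at least $j\delta$. Take $y_1=0$. To obtain $y_{j+1}$, consider each term $p\psi^{-\mu}$ of $\rho_j$ with $\mu<(j+1)\delta$, and subtract from $y_j$ the corresponding $q\psi^{-\mu}$ in \eqref{solv}. This cancels those terms. The new terms, coming from $r$ and from $G$, have exponents at least $(j+1)\delta$.

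The $y_j$ are partial sums of one series. For $j\ge2$ and $0<\gamma<j\delta$, the difference $\zeta=y-y_j$ satisfies
\[
\zeta'+A\zeta=G^{[j]}(y)-G^{[j]}(y_j)+\bigo(\psi^{-\gamma})=o(1)|\zeta|+\bigo(\psi^{-\gamma}).
\]
By Lemma \ref{dichlem}, $v(y-y_j)\ge j\delta$. Hence the series is an expansion of $y$.
\end{proof}

\subsection{Exponential expansions}\label{expsec}

In this subsection $\psi=e^t$. Let $\cR_e$ consist of the real parts of finite sums of terms $ct^ke^{i\omega t}$, with integers $k\ge0$ and $\omega\in\R$. Its nonzero elements have order $0$, because a nonzero almost periodic function does not tend to zero.

\begin{theorem}\label{expthm}
Let $A$ be any real matrix, and let $f$ have a decaying $\cR_e$-expansion. A solution $y$ has a decaying $\cR_e$-expansion if and only if $y=\bigo(t^{-N})$ for all $N$. If $A$ is hyperbolic, this holds for every decaying solution.
\end{theorem}
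\begin{proof}
Necessity is clear, and the last assertion follows from Lemma \ref{dichlem} with $W=t^{-N}$. Assume $y=\bigo(t^{-N})$ for all $N$. Use variation of constants from $T\ge1$ on the stable subspace, and from infinity on the center and unstable subspaces. For a small $\kappa\in(0,v(f))$ and $h=G(y)+f$, this gives
\[
|y(t)|\le Ce^{-\kappa(t-T)}|y(T)|+C\int_T^te^{-\kappa(t-\tau)}|h|\,d\tau+C\int_t^\infty\tau^n|h|\,d\tau.
\]
The finite numbers $M_S=\sup_{t\ge T}e^{\kappa\min\{t,S\}}|y(t)|$ therefore satisfy
\[
M_S\le Ce^{\kappa T}|y(T)|+CM_S\int_T^\infty\tau^n|y|\,d\tau+C\int_T^\infty\tau^ne^{\kappa\tau}|f|\,d\tau.
\]
Fixing $T$ large and letting $S\to\infty$, we get $y=\bigo(e^{-\kappa t})$.

Suppose $y=\sigma+\bigo(e^{-\gamma t})$, where $\gamma\ge\kappa$ and $\sigma$ is an exponential polynomial. Then $G(y)+f=g+r$, where $g$ is an exponential polynomial and $r=\bigo(e^{-(\gamma+\kappa)t})$. Choose $\gamma_*\in(\gamma+\kappa/2,\gamma+\kappa)$ with $A-\gamma_*I$ hyperbolic. Then $z'+Az=r$ has a solution $z=\bigo(e^{-\gamma_*t})$. The function $y-z$ solves the linear system with forcing $g$, so it is an exponential polynomial. Starting from $\sigma=0$ and iterating, we conclude by \eqref{criterion}.
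\end{proof}

If $A$ has real spectrum and $f$ has polynomial coefficients, no oscillating term arises in this proof, and one recovers the form \eqref{CH}.

\section{Expansions with one critical eigenvalue}\label{onesec}

In this section we impose the following.

\begin{assumption}\label{oneas}
We have $\crit(A)=1$, and $f$ has a decaying $K$-expansion, where $K$ is a closed coefficient field.
\end{assumption}

After a linear change of variables, $y=(y_c,y_h)\in\R^d\times\R^{n-d}$ and $A=(-J)\oplus B$, where $B$ is hyperbolic. Either $d=1$ and $J=0$, or $d=2$ and $Jx=i\omega x$ on $\R^2=\C$, with $\omega>0$.

\subsection{The normal form and the main result}

Fix $\beta\in(0,1]$ with $2\beta\le v(f)$. A \emph{monomial} is an expression $q(s)\psi^{-\mu}x^\alpha$, where $q\in K$, $\mu\ge0$, $\alpha$ is a multi-index for $x\in\R^d$, and $q$ is constant if $\mu=0$. Its \emph{weight} is $|\alpha|+\mu/\beta$. We use formal series with finitely many monomials below each weight. The weight of a series is the least weight in it. The operator $D$ in \eqref{Ddef} acts on the coefficients and raises weights by at least $1$. The expansion $\hat f$ of $f$ has weight at least $2$.

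\begin{lemma}\label{formal}
There are formal series $Y=(x,0)+\tilde Y$ and $F$, with values in $\R^n$ and $\R^d$, such that $\tilde Y$ and $F$ have weight at least $2$, $F$ commutes with the maps $e^{\theta J}$ for $\theta\in\R$, and
\[
\Delta(Y,F):=DY+\partial_xY\,(Jx+F)+AY-\sum_{m\ge2}G_m(Y)-\hat f=0.
\]
\end{lemma}
\begin{proof}
Consider $\cL U=\partial_xU\,Jx+AU$ on homogeneous polynomial maps of a fixed degree. The operator $U\mapsto\partial_xU\,Jx$ is semisimple with imaginary spectrum, and commutes with $A$. So $\cL$ is invertible on the $\R^{n-d}$-component. On the $\R^d$-component it is semisimple, and its kernel consists of the maps that commute with all $e^{\theta J}$.

For $\tilde Y=0$ and $F=0$, the series $\Delta$ has weight at least $2$. Suppose $\Delta(Y,F)$ has weight at least $k\ge2$. There are unique series $U$ and $V$, with $U$ in the range and $(V,0)$ in the kernel of $\cL$, such that $\cL U+(V,0)=-\Delta(Y,F)$. Both have weight at least $k$. Then
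\[
\Delta(Y+U,F+V)=DU+\partial_xU\,(F+V)+\partial_x\tilde Y\,V-\sum_{m\ge2}\big(G_m(Y+U)-G_m(Y)\big)
\]
has weight at least $k+1$. The iteration converges formally.
\end{proof}

The monomials with $\mu=0$ form power series $Y^0(x)$ and $F^0(x)$. They are what the construction gives for $f=0$, so they depend only on $A$ and the $G_m$. The field $Jx+F^0(x)$ is the usual normal form of the unforced system on its formal center manifold.

\begin{definition}\label{ftdef}
The equilibrium is of \emph{finite type} if the formal series $x\cdot F^0(x)$ is not zero.
\end{definition}

For $d=1$ this says that the equilibrium has finite multiplicity. For $d=2$ it says that some Lyapunov coefficient is nonzero. We can now state our first main result.

\begin{theorem}\label{mainthm}
Let Assumption \ref{oneas} hold, and let $y$ be a decaying solution of \eqref{sys}. Suppose that the equilibrium is of finite type, or that $\psi=t$ and $y=\bigo(t^{-\delta})$ for some $\delta>0$.
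\begin{enumerate}[label=\tnum]
\item If the critical eigenvalue is $0$, then $y$ has a decaying $K$-expansion.
\item If it is $i\omega\ne0$, then $y$ has a decaying $K_\Theta$-expansion, for a phase $\Theta$ such that $\Theta'-\omega$ has a decaying $K$-expansion. When $\psi=t$, the phase can be taken to be a finite sum
\begin{equation}\label{phase}
\Theta(t)=\omega t+\sum_{j=1}^k\theta_j(\ln t)\,t^{\nu_j},\qquad\theta_j\in K,\quad0\le\nu_j<1.
\end{equation}
\end{enumerate}
\end{theorem}

Some comments on the statement are in order.
\begin{enumerate}[label=\rnum]
\item By Lemma \ref{closedlem}, one field $K$ inside the Pfaffian closure of $K_0$ serves for all $A$, $G$, $y$, and all power and logarithmic forcing functions of \cite{CaH}.
\item Given $K$ and $\Theta$, the expansion is unique. A choice of $K$ is needed because, for instance, the solutions of $\dot q=-q+1/s$ differ by multiples of $\psi^{-1}$. The same ambiguity is met in \cite{MRRZ}.
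\item For $\psi=t$, the condition $y=\bigo(t^{-\delta})$ is also necessary for a decaying expansion.
\item An exponentially decaying $f$ is flat for $\psi=t$. So if $f$ is as in Theorem \ref{expthm} and the equilibrium is of finite type, each decaying solution has either a nonzero expansion in the power scale or an exponential expansion.
\end{enumerate}

\subsection{Reduction to a scalar equation}

The next two lemmas hold for every decaying solution $y$. Set
\[
\Omega(t)=|y_c(t)|+\psi(t)^{-\beta/2}.
\]
Then $f=\bigo(\Omega^2)$. Since $q\psi^{-\mu}=\bigo(\psi^{-\mu/2})$, a monomial of weight at least $N$ is $\bigo(\Omega^N)$ when evaluated at $x=\bigo(\Omega)$.

\begin{lemma}\label{slow}
One has $y=\bigo(\Omega)$, and $\Omega'=o(\Omega)$ almost everywhere.
\end{lemma}
\begin{proof}
Let $\kappa$ be as in Lemma \ref{dichlem}, fix $T$ large, and put $W(t)=\sup_{\tau\ge T}e^{-\kappa|t-\tau|}\Omega(\tau)$. Then $W\ge\Omega$, $W\to0$, and \eqref{weight} holds. Since $y_h'+By_h=o(1)|y_h|+\bigo(W)$, that lemma gives $y=\bigo(W)$.

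Because $J$ is skew-symmetric, the derivative of $|y_c|$ is bounded almost everywhere by $|G(y)|+|f|=\bigo(W^2)$. Hence $\Omega'=o(W)$. Take $T_1\ge T$ with $|\Omega'|\le\kappa W/2$ on $[T_1,\infty)$. By \eqref{weight},
\[
\Omega(\tau)\le\Omega(t)+\tfrac12e^{\kappa|t-\tau|}W(t)\quad\text{for }t,\tau\ge T_1.
\]
For $\tau\in[T,T_1]$ and large $t$, we have $e^{-\kappa|t-\tau|}\Omega(\tau)\le\psi(t)^{-\beta/2}\le\Omega(t)$. Thus $W\le\Omega+W/2$, that is, $W\le2\Omega$ for large $t$. Both assertions follow.
\end{proof}

For $N\ge2$, let $Y_N(t,x)$ and $F_N(t,x)$ be the sums of the monomials of weight less than $N$ in $Y$ and $F$.

\begin{lemma}\label{reduce}
There is a $C^1$ function $x(t)=\bigo(\Omega)$ such that, for all $N\ge2$,
\begin{equation}\label{red}
y=Y_N(t,x)+\bigo(\Omega^N),\qquad x'=Jx+F_N(t,x)+\bigo(\Omega^N).
\end{equation}
\end{lemma}
\begin{proof}
First fix $N$. The $\R^d$-component $Y_{N,c}$ satisfies $Y_{N,c}(t,0)=\bigo(\Omega^2)$, and $\partial_xY_{N,c}\to I$ as $(t,x)\to(\infty,0)$. So there is a $C^1$ function $x_N=\bigo(\Omega)$ with $Y_{N,c}(t,x_N)=y_c$. Write
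\[
y=Y_N(t,x_N)+(0,\zeta),\qquad r=x_N'-Jx_N-F_N(t,x_N).
\]
The series $\Delta(Y_N,F_N)$ has weight at least $N$. Therefore, at $x=x_N(t)$,
\[
\partial_tY_N+\partial_xY_N\,(Jx+F_N)+AY_N-G^{[N]}(Y_N)-f=\bigo(\Omega^N).
\]
Subtracting this from \eqref{sys}, and using $y=\bigo(\Omega)$, yields
\[
\partial_xY_N\,r+(0,\zeta'+B\zeta)=G^{[N]}(y)-G^{[N]}(Y_N)+\bigo(\Omega^N)=o(1)|\zeta|+\bigo(\Omega^N).
\]
The first component shows that $r=o(1)|\zeta|+\bigo(\Omega^N)$. The second then gives the same estimate for $\zeta'+B\zeta$. By Lemma \ref{slow}, $\Omega^N$ satisfies \eqref{weight}. Lemma \ref{dichlem} now shows that $\zeta$, and hence $r$, is $\bigo(\Omega^N)$. Thus \eqref{red} holds for this $N$ with $x_N$ in place of $x$.

It remains to remove the dependence on $N$. The defining equations give $x_{N+1}-x_N=\bigo(\Omega^N)$, and the differential equations give the same bound for the derivative. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put
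\[
x=x_2+\sum_{N\ge2}\chi(t-T_N)(x_{N+1}-x_N),
\]
where $T_N\to\infty$ so fast that the $N$th summand and its derivative are bounded by $2^{-N}\Omega^{N-1}$. Then $x-x_N$ and $x'-x_N'$ are $\bigo(\Omega^N)$ for every $N$, and \eqref{red} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $x$ be as in Lemma \ref{reduce}. If $d=1$, put $u=x$ and $P_N=F_N$. If $d=2$, the symmetry of $F$ gives $F_N=x\Phi_N(|x|^2)$, where $\Phi_N$ is a polynomial with coefficients in $\cE+i\cE$. In that case put $u=|x|^2$ and $P_N(X)=2X\Re\Phi_N(X)$. In both cases $P_N\in\cE[X]$ and
\begin{equation}\label{ueq}
u'=P_N(u)+\bigo(\Omega^N).
\end{equation}
If the equilibrium is of finite type, there are $c\ne0$ and $m\ge2$ such that, for all large $N$,
\begin{equation}\label{PN}
P_N(X)=cX^m+X^{m+1}S_N(X)+\tilde P_N(X),
\end{equation}
where $S_N\in\R[X]$ and the coefficients of $\tilde P_N$ have positive order.

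\medskip\noindent\textbf{Step 1. Proof that $v(\Omega)>0$.} This is immediate if $y=\bigo(t^{-\delta})$, so assume finite type. The case $N=2$ of \eqref{red} gives $\Omega=\bigo(|x|+\psi^{-\beta/2})$. Taking a large $N\ge2m+2$ in \eqref{ueq} and \eqref{PN}, we obtain
\[
u'=cu^m(1+o(1))+\bigo(\psi^{-\delta})\quad\text{for some }\delta\in(0,1).
\]
Let $\eta=\delta/(2m)$. At large times when $|u|\ge\psi^{-\eta}$, the derivative $u'$ has the sign of $cu^m$, and $|u'|\ge|c|t^{-1/2}/2$. On the other hand, $(\psi^{-\eta})'=\bigo(1/t)$. So $u$ can cross each of the curves $\pm\psi^{-\eta}$ in one direction only, and $|u|-\psi^{-\eta}$ eventually has constant sign. A positive sign is impossible, since $u$ is bounded and $t^{-1/2}$ is not integrable. Thus $v(u)\ge\eta$, and $v(\Omega)>0$.

\medskip\noindent\textbf{Step 2. The amplitude.} The order of the error in \eqref{ueq} now tends to infinity with $N$. Given $M$, we apply Theorem \ref{scalarthm} to $P_N$ with $N$ large. We use case \ref{ca} if $\ell=0$, and case \ref{cb} with \eqref{PN} if $\ell\ge1$. By \eqref{criterion}, $u$ has a decaying $K$-expansion. If $d=1$, substitution in \eqref{red} proves (i).

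\medskip\noindent\textbf{Step 3. The phase.} Let $d=2$. If $u$ is flat, then $y=Y_N(t,0)+\bigo(\Omega^N)$ for all $N$, and (ii) holds with $\Theta=\omega t$. Otherwise $u=q\psi^{-\gamma}(1+h)$, where $0<q\in K$ and $h$ has a decaying $K$-expansion. Since $\sqrt q\in K$, the binomial series shows that $|x|$ has a $K$-expansion. Write $x=|x|e^{i\Theta}$ with $\Theta\in C^1$. By \eqref{red},
\[
\Theta'=\omega+\Im\Phi_N(u)+\bigo(\Omega^N/|x|)\quad\text{for all }N.
\]
Here $\Phi_N(u)$ has positive order, because $F$ has weight at least $2$. Hence $\Theta'-\omega$ has a decaying $K$-expansion. Substituting $x=|x|e^{i\Theta}$ in $Y_N$ gives the $K_\Theta$-expansion of $y$.

If $\psi=t$, then $\Theta-\omega t$ has a $K$-expansion by Lemma \ref{intlem}, and its order exceeds $-1$. So $\Theta=\Theta_0+\Theta_1$, where $\Theta_0$ has the form \eqref{phase} and $\Theta_1$ has a decaying $K$-expansion. Then $\cos\Theta_1$ and $\sin\Theta_1$ have $K$-expansions, and we may replace $\Theta$ by $\Theta_0$.
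\end{proof}

\subsection{Sharpness of the statement}

\begin{example}\label{airyex}
Elementary coefficients do not suffice, even together with quadratures. In \eqref{airy}, the function $w={\rm Bi}'/{\rm Bi}$ solves $\dot w=s-w^2$, and $w\sim\sqrt s$. Suppose the solution $y$ has an expansion over a coefficient field containing $s$. Its first coefficient is $1/2+q$, with $q$ exponentially close to $w$. By Lemma \ref{intlem}, $\dot q=s-q^2$. This Riccati equation has no Liouvillian solution, because Airy's equation has no nonzero one \cite{Kap57}.
\end{example}

\begin{proposition}\label{needft}
Suppose $\crit(A)=1$ and the equilibrium is not of finite type.
\begin{enumerate}[label=\tnum]
\item If $\ell\ge1$, there are a flat $f$ and a solution $y=\bigo(\psi^{-1})$ with no $K_\Theta$-expansion, for any $K$ and $\Theta$.
\item After a change of $G$ that keeps all the $G_m$, the system with $f=0$ has a solution with $|y|\sim1/\ln t$. It has no decaying expansion for $\psi=t$.
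\end{enumerate}
\end{proposition}
\begin{proof}
By Borel's lemma, realize $Y^0$ and $F^0$ as smooth maps. We can take $F^0=0$ if $d=1$, and $F^0=ix\varphi(|x|^2)$ with $\varphi$ real if $d=2$. The function $\rho(x)=\partial_xY^0(Jx+F^0)+AY^0-G(Y^0)$ is $\bigo(|x|^N)$ for all $N$. Given a positive smooth function $r(t)\to0$, there is a solution of $x'=Jx+F^0(x)+(r'/r)x$ with $|x|=r$. Then $y=Y^0(x)$ satisfies $|y|\sim r$ and
\begin{equation}\label{defect}
y'+Ay-G(y)=\rho(x)+(r'/r)\,\partial_xY^0(x)\,x.
\end{equation}

For (i), take $r=(2+\sin s)/\psi$. The right-hand side of \eqref{defect} is flat, and we call it $f$. Lemma \ref{obstruct} applies to $\psi^2|y|^2$ with the limits $1$ and $9$.

For (ii), take $r=1/\ln t$, so that $r'/r=-|x|e^{-1/|x|}$. The right-hand side of \eqref{defect} is then a function of $x$ vanishing to infinite order at $0$. Near the origin $x$ is a smooth function of $y_c$, so this term can be added to $G$.
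\end{proof}

\section{Failure of expansions with multiple critical eigenvalues}\label{manysec}

Our second main result covers all the remaining matrices.

\begin{theorem}\label{wildthm}
Let $\crit(A)\ge2$ and $\ell\ge0$. There exist $G\in C^\infty$ satisfying Assumption \ref{assump}, a vector $\xi\in\R^n$, a number $\mu\in\{1/2,1\}$, a real polynomial $\Lambda$ on $\R^n$, and numbers $c_+\ne c_-$, with the following property.

For every positive sequence $(t_j)$ with $t_{j+1}\ge5t_j$, there are a continuous $f$, with $f-\xi\psi^{-\mu}$ flat, and a solution $y=\bigo(\psi^{-1/4})$ of \eqref{sys}, such that $\psi^{1/2}\Lambda(y)$ tends to $c_+$ along the intervals $[4t_j,t_{j+1}]$ with $j$ even, and to $c_-$ along those with $j$ odd.

In particular, $y$ has no $K$-expansion and no $K_\Theta$-expansion, for any $K$ and $\Theta$.
\end{theorem}
\begin{proof}
The last assertion follows from Lemma \ref{obstruct}. For the rest, it suffices to work in an $A$-invariant subspace $V$, and then compose $G$ and $\Lambda$ with a projection onto $V$.

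Put $a=\psi^{-1/2}$. If $\ell=0$, then $a'=-a^3/2$. If $\ell\ge1$, the derivatives of positive powers of $a$ are $\bigo(1/t)$. In Step 1, ``solves'' means exactly when $\ell=0$, and up to an error $\bigo(1/t)$, uniform in $\theta$, when $\ell\ge1$.

\medskip\noindent\textbf{Step 1. Four models.} By the Jordan form, there is an invariant subspace $V$ on which $-A$ is the linear part of one of four systems
\begin{equation}\label{model}
w'=-Aw+\cN(a,w).
\end{equation}
For each we list two solutions $w_\pm$ and some \emph{paths}. A path is a formula in $t$ and $\theta\in[-1,1]$ which solves \eqref{model} when $\theta(t)$ solves the stated equation. Each claim is checked by substitution.

\smallskip\emph{Model 1: eigenvalues $0$ and $i\omega$, $\omega\ge0$, semisimple.} Here $w=(x,z)\in\R\times\C$, with $z$ real if $\omega=0$, and
\begin{align*}
x'&=a^2-x^2-2|z|^2-\tfrac\epsilon2(x^2+|z|^2)x,\\
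z'&=\big(i\omega+x-\tfrac\epsilon2(x^2+|z|^2)\big)z.
\end{align*}
Let $w_\pm=(\pm a,0)$. The path $(a\theta,0)$, with $\theta'=a(1-\theta^2)(1+\epsilon a\theta/2)$, leads from $w_-$ to $w_+$. The path $(a\theta,a\sqrt{1-\theta^2}\,e^{i\omega t})$, with $\theta'=-a(1-\theta^2)$, leads back.

\smallskip\emph{Model 2: a Jordan block at $0$.} Here $w=(x,z)\in\R^2$, and
\[
x'=z+a^2-x^2-\tfrac\epsilon2x^3,\qquad z'=\big(2x-2\epsilon x^2+\tfrac\epsilon2z\big)z.
\]
The solutions $w_\pm$ and the first path are as in Model 1. The path $(a\theta,-2a^2(1-\theta^2))$, with $\theta'=-a(1-\theta^2)(1-\epsilon a\theta/2)$, leads back.

\smallskip In the other two models, $w=(z_1,z_2)\in\C^2$, $w_-=0$ and $w_+=(\sqrt a\,e^{i\omega_1t},0)$. Write $r_\pm=\sqrt{a(1\pm\theta)/2}$.

\smallskip\emph{Model 3: eigenvalues $i\omega_1$ and $i\omega_2$, with $\omega_1,\omega_2>0$ possibly equal, semisimple.} The system is
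\begin{align*}
z_1'&=\big(i\omega_1+a-|z_1|^2-2|z_2|^2-\tfrac\epsilon4a^2\big)z_1,\\
z_2'&=\big(i\omega_2-a+2|z_1|^2+|z_2|^2-\tfrac\epsilon4a^2\big)z_2.
\end{align*}
Let $\theta'=a(1-\theta^2)$. The path $(r_+e^{i\omega_1t},0)$ leads from $w_-$ to $w_+$. The path $(r_-e^{i\omega_1t},r_+e^{i\omega_2t})$, followed by the path $(0,r_-e^{i\omega_2t})$, leads back.

\smallskip\emph{Model 4: a Jordan block at $i\omega_1$, $\omega_1>0$.} The system is
\begin{align*}
z_1'&=\big(i\omega_1-\tfrac\epsilon4a^2\big)z_1+z_2,\\
z_2'&=\big(i\omega_1-\tfrac{3\epsilon}4a^2\big)z_2+(a-|z_1|^2)(a-3|z_1|^2)z_1.
\end{align*}
The two paths $(r_+,\pm r_+r_-^2)e^{i\omega_1t}$, with $\theta'=\pm a(1-\theta^2)$, lead from $w_-$ to $w_+$ and back.

\medskip\noindent\textbf{Step 2. Switching.} For large $T$, run a path on $[T,2T]$ with $\theta(3T/2)=0$. Since $a\ge t^{-1/2}$, the function $\operatorname{artanh}\theta$ changes at a rate of at least $t^{-1/2}/2$. So on $[T,T+1]$ and $[2T-1,2T]$ the path is within $\bigo(e^{-c\sqrt T})$, for some $c>0$, of its initial and final solutions, which are given by $\theta=\pm1$. We join the path to these solutions by smooth cutoffs on the two unit intervals. This adds an error $\bigo(e^{-c\sqrt T})$ to \eqref{model}.

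A passage from $w_-$ to $w_+$, or back, takes at most two paths, so it fits in $[t_j,4t_j]$. We thus obtain a $C^1$ function $w=\bigo(a^{1/2})$ which satisfies \eqref{model} up to a flat error. For large $j$, it equals $w_+$ on $[4t_j,t_{j+1}]$ if $j$ is even, and $w_-$ if $j$ is odd.

\medskip\noindent\textbf{Step 3. Return to \eqref{sys}.} Models 1 and 2 already have the form \eqref{sys}, with forcing $(\psi^{-1},0)$. We add the flat error to the forcing and take $y=w$, $\Lambda=x$, $c_\pm=\pm1$.

For Models 3 and 4, take $G$ and $H$ from Lemma \ref{realize} below, and put $y=H(a(t),w(t))$. Define $f=y'+Ay-G(y)$. Since $a'+\epsilon a^3/2$ is flat and $a$, $w$ have positive order, \eqref{conj} shows that $f-\psi^{-1/2}A\mathbf e_1$ is flat. Moreover, $y=w+\bigo(a)$. So the conclusion holds with $\Lambda=|z_1|^2$, $c_+=1$ and $c_-=0$.
\end{proof}

\begin{remark}
More phases would not describe the leading behavior either. Choose $t_{j+1}/t_j\to\infty$ and let $g=\psi^{1/2}\Lambda(y)$. Suppose $g=\mathcal T(\Theta_1,\dots,\Theta_k)+o(1)$, where $\mathcal T$ is continuous on a torus and the $\Theta_i$ lie in a Hardy field containing $t$.

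For each integer combination $\Theta$ of the $\Theta_i$, the function $t\Theta'$ is eventually monotone, with a limit $\lambda$. Along a subsequence of even $j$, the functions $\tau\mapsto\exp(i\Theta(t_je^\tau))$ converge in distributions. The limit is a multiple of $e^{i\lambda\tau}$ if $\lambda$ is finite, and is $0$ otherwise, by integration by parts. Take a diagonal subsequence and approximate $\mathcal T$ uniformly by trigonometric polynomials. Then $g(t_je^\tau)$ converges in distributions to an almost periodic function of $\tau$. But this limit equals $c_-$ for $\tau<0$ and $c_+$ for $\tau>\ln4$, which is impossible.
\end{remark}

In the power scale, the results combine into the following classification.

\begin{corollary}\label{classify}
Let $\psi=t$, let $K\supset K_0$ be a closed coefficient field, and fix a real matrix $A$. Consider all $G$ as in Assumption \ref{assump}, all $f$ having a decaying expansion with coefficients polynomial in $\ln t$, and all solutions of \eqref{sys} of positive order.
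\begin{enumerate}[label=\tnum]
\item All these solutions have expansions with coefficients polynomial in $\ln t$ if and only if $\crit(A)=0$.
\item They all have $K$-expansions if and only if $A$ has no eigenvalue on the imaginary axis other than a simple zero.
\item Each has a $K_\Theta$-expansion for some phase $\Theta$ if and only if $\crit(A)\le1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Sufficiency follows from Theorems \ref{hypthm} and \ref{mainthm}. If $\crit(A)\ge2$, all three properties fail by Theorem \ref{wildthm}. If $0$ is an eigenvalue, place equation \eqref{airy} on a line in the kernel of $A$. Its solution is asymptotic to $t^{-1}\sqrt{\ln t}$, so the property in (i) fails. If $i\omega\ne0$ is an eigenvalue, place equation \eqref{hopf} on a corresponding invariant plane. Then $\Re z$ is not flat and changes sign infinitely often, so the properties in (i) and (ii) fail.
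\end{proof}

\appendix
\section{Appendix}\label{append}

In Models 3 and 4, time enters the coefficients of the nonlinearity, while in \eqref{sys} it may enter only through the forcing function. The following lemma converts one form into the other. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\C^2$.

\begin{lemma}\label{realize}
Let $-A$ be a complex linear map of $\C^2$ with semisimple part ${\rm diag}(i\omega_1,i\omega_2)$, where $\omega_1,\omega_2>0$. Let $\cN(a,w)$ be polynomial in $a,w,\bar w$, with no terms of degree less than $2$. Then there are smooth maps $G(y)=\bigo(|y|^2)$ and $H(a,w)=a\mathbf e_1+w+\bigo(a^2+|w|^2)$ such that
\begin{equation}\label{conj}
-\tfrac\epsilon2a^3\partial_aH+\partial_wH\,(-Aw+\cN)+AH-G(H)-aA\mathbf e_1
\end{equation}
vanishes to infinite order at $(a,w)=(0,0)$. Here $\partial_wH$ is the real differential.
\end{lemma}
\begin{proof}
By Borel's lemma, it suffices to find the homogeneous Taylor terms $G_k$ and $H_k$. The terms of degree $1$ in \eqref{conj} cancel. For $k\ge2$, the terms of degree $k$ are
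\begin{equation}\label{homol}
\big(AH_k-\partial_wH_k\,Aw\big)-G_k(a\mathbf e_1+w),
\end{equation}
plus terms determined by lower degrees. So we must show that \eqref{homol}, which is complex linear in $(H_k,G_k)$, takes every value among the homogeneous polynomial maps of degree $k$.

These maps are spanned by the monomials
\[
a^jz_1^p\bar z_1^q\,Z,\qquad\text{where }Z=z_2^{p_2}\bar z_2^{q_2}\mathbf e_m,\quad m\in\{1,2\}.
\]
Call such a monomial resonant if $(p-q)\omega_1+(p_2-q_2)\omega_2=\omega_m$. The semisimple part of the operator $H\mapsto AH-\partial_wH\,Aw$ is diagonal in this basis, and its kernel is spanned by the resonant monomials. Hence every nonresonant monomial is attained with $G_k=0$.

For a resonant monomial, take $G_k=z_1^{p+j}\bar z_1^qZ$. Since $\omega_1\ne0$, the resonant part of $G_k(a\mathbf e_1+w)=(a+z_1)^{p+j}(a+\bar z_1)^qZ$ is
\[
\sum_{r=0}^{\min\{p,q\}}\binom{p+j}{p-r}\binom{q}{r}a^{j+2r}z_1^{p-r}\bar z_1^{q-r}Z.
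\]
The term with $r=0$ is a nonzero multiple of the given monomial, and the other terms have smaller $q$. By induction on $q$, every resonant monomial is attained as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, Princeton University Press, 2017.

\bibitem{Cano} J. Cano, On the series defined by differential equations, with an extension of the Puiseux polygon construction to these equations, \emph{Analysis} 13 (1993), 103--119.

\bibitem{CaH} D. Cao and L. Hoang, Asymptotic expansions with exponential, power, and logarithmic functions for non-autonomous nonlinear differential equations, arXiv:1911.11077.

\bibitem{CHK} D. Cao, L. Hoang and T. Kieu, Infinite series asymptotic expansions for decaying solutions of dissipative differential equations with non-smooth nonlinearity, arXiv:2009.06769.

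\bibitem{FS87} C. Foias and J.-C. Saut, Linearization and normal form of the Navier--Stokes equations with potential forces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987), 1--47.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Lagrangian Floer theory on compact toric manifolds, I, \emph{Duke Math. J.} 151 (2010), 23--174.

\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.

\bibitem{Hardy} G. H. Hardy, Some results concerning the behaviour at infinity of a real and continuous solution of an algebraic differential equation of the first order, \emph{Proc. London Math. Soc.} (2) 10 (1912), 451--468.

\bibitem{H1} L. Hoang, Asymptotic expansions about infinity for solutions of nonlinear differential equations with coherently decaying forcing functions, arXiv:2108.03724.

\bibitem{H2} L. Hoang, A new form of asymptotic expansion for non-smooth differential equations with time-decaying forcing functions, arXiv:2309.10949.

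\bibitem{Kap42} I. Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} 9 (1942), 303--321.

\bibitem{Kap57} I. Kaplansky, \emph{An Introduction to Differential Algebra}, Hermann, 1957.

\bibitem{KF} V. V. Kozlov and S. D. Furta, \emph{Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations}, Springer, 2013.

\bibitem{MRRZ} P. Marde\v si\'c, M. Resman, J.-P. Rolin and V. \v Zupanovi\'c, The Fatou coordinate for parabolic Dulac germs, arXiv:1710.01268.

\bibitem{ML} R. M. May and W. J. Leonard, Nonlinear aspects of competition between three species, \emph{SIAM J. Appl. Math.} 29 (1975), 243--253.

\bibitem{Minea} G. Minea, Investigation of the Foias--Saut normalization in the finite-dimensional case, \emph{J. Dynam. Differential Equations} 10 (1998), 189--207.

\bibitem{Ros} M. Rosenlicht, Hardy fields, \emph{J. Math. Anal. Appl.} 93 (1983), 297--311.

\bibitem{S1} O. A. Sultanov, Stability and bifurcation phenomena in asymptotically Hamiltonian systems, arXiv:2006.12957.

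\bibitem{S2} O. A. Sultanov, Damped perturbations of systems with centre-saddle bifurcation, arXiv:2012.12116.

\bibitem{Waz} T. Wa\.zewski, Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires, \emph{Ann. Soc. Polon. Math.} 20 (1947), 279--313.

\end{thebibliography}
\end{document}
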